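\documentclass[12pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newcommand{\rh}{\hat r}
\newcommand{\bA}{\mathbb A}
\newcommand{\cH}{\mathcal H}
\newcommand{\cM}{\mathcal M}
\newcommand{\cX}{\mathcal X}
\newcommand{\cU}{\mathcal U}
\newcommand{\cV}{\mathcal V}
\newcommand{\br}[1]{\left\langle #1\right\rangle}
\DeclareMathOperator{\Log}{Log}

\title{Geodesics in the maximally extended Schwarzschild and Kerr--Newman spacetimes: one formula for all initial data}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The Biermann--Weierstrass description of black hole geodesics is extended from generic orbits in a coordinate patch to the whole geodesic flow. We derive one formula which gives every timelike, null and spacelike geodesic of a maximally extended Kerr--Newman black hole, extremal or not, in terms of its initial position and momentum. The formula holds along the entire geodesic, through turning points, horizons, bifurcation spheres and the axis. It requires neither the zeros of the potentials nor the inverse of the Weierstrass function. The affine parameter, the coordinate time and the orbits of charged particles are obtained in the same generality.
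\end{abstract}

\section{Introduction}

This paper deals with the initial value problem for geodesics in black hole spacetimes. To follow a collisionless gas or a bundle of light rays, one would like to evaluate the same expression on every initial position and momentum, without first finding out what kind of orbit they generate. In the Kepler problem this is achieved by universal variables, which are built from the entire functions of Stumpff \cite{Battin}. Our aim is a solution of this kind for the Kerr--Newman family.

Elliptic solutions for Schwarzschild geodesics were classified by Hagihara \cite{Hagihara}. Carter \cite{Carter} separated the equations of motion in the Kerr--Newman spacetime, and the parameter introduced by Mino \cite{Mino} decouples them. Explicit solutions are known for bound Kerr orbits \cite{FH}, for null geodesics in the Kerr exterior \cite{GL}, and for charged particles \cite{HX}, among other cases. They are organized according to the zeros of the radial and polar potentials.

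Cie\'slik and Mach \cite{CM} noticed that a formula of Biermann and Weierstrass makes this division unnecessary for the shape of a Schwarzschild orbit. They expressed the radius along any non-radial causal geodesic as a function of the true anomaly, with an arbitrary initial point. Their proper time and coordinate time are still referred to a turning point. Cie\'slik, Hackmann and Mach \cite{CHM} then found all four Boyer--Lindquist coordinates along generic causal Kerr geodesics. Bakun et al.\ \cite{Bakun} passed to ingoing horizon-penetrating coordinates, and Podle\'sny and Mach \cite{PM} added the outgoing ones. The method has also been applied in five dimensions \cite{SY}.

Three restrictions remain in these works. The complete solutions are given for generic causal orbits. They are tied to a coordinate patch: an orbit crossing horizons in both directions needs at least two patches, and neither kind of patch contains a bifurcation sphere. Finally, the time and the azimuth involve constants found by inverting $\wp$, as well as logarithms of $\sigma$ functions whose branches have to be followed.

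We remove all three restrictions. Our main result, Theorem \ref{thm:main}, gives the position along every geodesic of the maximal analytic extension by a single formula [Eq.\ (\ref{W})], on the entire interval of existence of the geodesic. It covers radial and axial orbits, separatrices, marginally bound orbits, horizon generators and spacelike geodesics, and the black hole may be extremal. Besides $\sigma$, the formula contains one entire function, whose arguments are polynomials in the constants of motion, the initial data and $\sqrt{E^2-m^2}$. The logarithm needed for the proper time is reduced to finitely many principal values.

Several ingredients are known. The entire function in question is, up to a factor $\sigma$, Hermite's solution of the Lam\'e equation \cite{WW}, also called the elliptic Baker--Akhiezer function. Its addition law is used in the theory of integrable systems \cite{Krichever}, and the polynomial form of its Taylor coefficients appears in \cite{BB}. The transformation of a quartic used in Lemma \ref{lem:quartic} is classical \cite{Mordell}. Our description of the spacetime is modelled on that of the three-dimensional black hole by a quadric \cite{BHTZ}, and on the locally $\mathrm{AdS}_3\times S^2$ lift of the ``subtracted'' black hole geometry found by Cveti\v c and Larsen \cite{CL}. Here no term of the metric is subtracted. What is new, to our knowledge, is that suitable global variables obey one linear equation along all geodesics, and that this equation can be solved in a form regular in the initial data.

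Section \ref{sec:coord} introduces these variables, and Sec.\ \ref{sec:motion} gives their equations of motion. The solution is stated and proved in Sec.\ \ref{sec:solution}. Sections \ref{sec:range}, \ref{sec:affine} and \ref{sec:time} treat the range of the parameter, the affine parameter and the coordinate time. Appendix \ref{app:BW} contains the extension of the Biermann--Weierstrass theorem on which the solution rests. Appendix \ref{app:ext} relates our variables to the standard atlas, and Appendix \ref{app:log} fixes the branch of the logarithm.

We set $c=G=1$ and use the signature $(-,+,+,+)$. A dot denotes a derivative with respect to the Mino time $z$, and a subscript $0$ on a dynamical variable denotes its value at $z=0$.

\section{Horizon-penetrating coordinates}
\label{sec:coord}

In Boyer--Lindquist coordinates the Kerr--Newman metric is
\begin{equation}
g=-\frac{\Delta}{\Sigma}(dt-a\sin^2\theta\,d\varphi)^2+\frac{\sin^2\theta}{\Sigma}\left[a\,dt-(r^2+a^2)d\varphi\right]^2+\frac{\Sigma}{\Delta}dr^2+\Sigma\,d\theta^2,
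\end{equation}
where $\Delta=r^2-2Mr+a^2+Q^2$ and $\Sigma=r^2+a^2\cos^2\theta$. We assume $M>0$ and $M^2\ge a^2+Q^2$, and we write $r_-\le r_+$ for the zeros of $\Delta$. By $\cM$ we denote the standard maximal analytic extension \cite{BL,Carter,ONeill}, recalled in Appendix \ref{app:ext}. For $a=Q=0$ it is the Kruskal spacetime.

To treat both horizons at once, we adjoin to the real numbers a formal root $\rh$ of $\Delta$. This gives a two-dimensional commutative algebra $\bA$ with basis $1,\rh$ and the rule $\rh^2=2M\rh-a^2-Q^2$. For $b\in\bA$, let $\br{b}$ be the coefficient of $\rh$ in $b$. The algebra has the following concrete form.
\begin{itemize}
\item If $r_+\ne r_-$, then $b$ is the pair $(b_+,b_-)$ of its values at $\rh=r_\pm$. Functions act on each component, and $\br b=(b_+-b_-)/(r_+-r_-)$.
\item If $r_+=r_-$, then $b=b_*+\epsilon\br b$, where $b_*$ is real, $\epsilon=\rh-M$ and $\epsilon^2=0$. Functions act by $F(b)=F(b_*)+\epsilon F'(b_*)\br b$.
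\end{itemize}
These rules define $\ln|b|$ for invertible $b$. They also define the value of an entire function at arguments in $\bA\otimes\mathbb C$, in agreement with its power series.

Since $(r-\rh)(r+\rh-2M)=\Delta(r)$, the element $r-\rh$ is invertible exactly when $\Delta(r)\neq0$. In that case $\br{1/(r-\rh)}=1/\Delta$ and $\br{\rh/(r-\rh)}=r/\Delta$. Hence, for any polynomial $F$,
\begin{equation}
\label{division}
\frac{F(r)}{\Delta(r)}=\left[\frac F\Delta\right](r)+\br{\frac{F(\rh)}{r-\rh}},
\end{equation}
where $[F/\Delta]$ is the quotient in the polynomial division of $F$ by $\Delta$.

Consider the three-dimensional quadric $\cH=\{(U,V)\in\bA^2:\br{UV}=-1\}$. The equation
\begin{equation}
\label{UV}
UV=r-\rh
\end{equation}
defines a real function $r$ on $\cH$. Let $n=(n^1,n^2,n^3)$ be a unit vector, and put
\[
w=n^1+in^2=e^{i\tilde\varphi}\sin\theta,\qquad n^3=\cos\theta .
\]
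Let $\tilde\cH$ be the universal cover of $\cH$, and let $\cX$ be a connected component of the set $\{\Sigma>0\}\subset\tilde\cH\times S^2$ which contains points with $r>r_+$.

\begin{proposition}
\label{prop:pi}
There is a surjective analytic submersion $\pi:\cX\to\cM$ which preserves $r$ and $\theta$ and is given, wherever $\Delta\neq0$, by
\begin{equation}
\label{pi}
t=\br{(\rh^2+a^2)\eta},\qquad \varphi=\tilde\varphi+a\br\eta,\qquad \eta=\ln|V|-\ln|U|.
\end{equation}
\end{proposition}

The proof is in Appendix \ref{app:ext}. Thus $(U,V,n)$ are homogeneous coordinates on all of $\cM$, with one redundant variable. Since $\br{\rh^2+a^2}=2M$ and $\br1=0$, the map $(U,V,n)\mapsto(e^{-T/4M}U,e^{T/4M}V,n)$ with real $T$ projects to the translation $t\mapsto t+T$.

\section{Geodesic motion}
\label{sec:motion}

Let $\gamma$ be a geodesic with affine parameter $s$ and momentum $p=g(d\gamma/ds,\cdot)$. Its constants of motion are $m^2=-g^{\mu\nu}p_\mu p_\nu$, which may have either sign or vanish, $E=-p(\partial_t)$, $L=p(\partial_\varphi)$, and Carter's constant
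\begin{equation}
K=p_\theta^2+\left(\frac{L}{\sin\theta}-aE\sin\theta\right)^2+m^2a^2\cos^2\theta .
\end{equation}
Define $z$ by $ds=\Sigma\,dz$, and put $\chi=\cos^2\theta$. Away from the horizons and the axis one has $\dot r=\Delta p_r$, $\dot\theta=p_\theta$, and \cite{Carter,Mino}
\begin{subequations}
\label{carter}
\begin{align}
\dot r^2&=R(r),\qquad \ddot r=\tfrac12R'(r),\label{req}\\
\dot\chi^2&=\Theta(\chi),\qquad \ddot\chi=\tfrac12\Theta'(\chi),\label{chieq}\\
\dot\varphi&=\frac{aP}{\Delta}-aE+\frac{L}{\sin^2\theta},\label{phieq}\\
\dot t&=\frac{(r^2+a^2)P}{\Delta}+aL-a^2E\sin^2\theta,\label{teq}
\end{align}
\end{subequations}
where
\begin{align}
P(r)&=E(r^2+a^2)-aL,\qquad R(r)=P(r)^2-\Delta(r)(m^2r^2+K),\\
\Theta(\chi)&=4\chi\left\{(1-\chi)(K-m^2a^2\chi)-[L-aE(1-\chi)]^2\right\}.
\end{align}

We first express the initial data in the new variables. Choose a point $(U_0,V_0,n_0)\in\cX$ over $\gamma(0)$. The quadratic form $\br{UV}$ on $\bA^2$ is nondegenerate, and $\cH$ is a nonzero level set of it. Hence $4\br{dU\,dV}+dn\cdot dn$ is a nondegenerate metric on $\cX$. Raising the index of $\pi^*p$ with this metric, we obtain a unique tangent vector $(\dot U_0,\dot V_0,\dot n_0)$ such that
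\begin{equation}
\label{lift}
\pi^*p=2\br{\dot U_0\,dV+\dot V_0\,dU}+\dot n_0\cdot dn .
\end{equation}
This vector is linear in $p$ and analytic in the initial point, everywhere on $\cX$.

Away from the horizons and the axis we have $2\,dV/V=dr/(r-\rh)+d\eta$ and $2\,dU/U=dr/(r-\rh)-d\eta$. Equation (\ref{lift}) then reads
\[
p_rdr+p_\theta d\theta+L\,d\tilde\varphi-\br{P(\rh)d\eta}
=\frac{\dot r\,dr}{\Delta}+\dot\theta\,d\theta+\sin^2\theta\,\dot{\tilde\varphi}\,d\tilde\varphi-\br{(r-\rh)\dot\eta\,d\eta}.
\]
Thus, at $z=0$,
\begin{equation}
\label{liftexpl}
\dot r=\Delta p_r,\qquad\dot\theta=p_\theta,\qquad \dot{\tilde\varphi}=\frac L{\sin^2\theta},\qquad\dot\eta=\frac{P(\rh)}{r-\rh}.
\end{equation}
It follows that
\begin{gather}
\dot r_0=\dot U_0V_0+U_0\dot V_0,\qquad\dot\chi_0=2n_0^3\dot n_0^3,\label{data1}\\
K=|\dot n_0|^2-a^2(E^2-m^2)\chi_0-2aEL+a^2E^2.\label{data2}
\end{gather}
These expressions are regular for all initial data. By continuity, they always satisfy $\dot r_0^2=R(r_0)$ and $\dot\chi_0^2=\Theta(\chi_0)$.

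We now impose the last two relations in (\ref{liftexpl}) for all $z$. Each of the four variables $U$, $V$, $w$, $n^3$ then obeys an equation of the same form,
\begin{equation}
\label{first}
2(x-c)\dot W=(\dot x+\nu)W,\qquad \dot x^2=f(x),\qquad\nu^2=f(c),
\end{equation}
where $f$ is a polynomial of degree at most four. The substitutions are
\begin{equation}
\label{table}
\begin{array}{c|ccccc}
W&x&f&c&\nu&k\\\hline
U&r&R&\rh&-P(\rh)&\sqrt{E^2-m^2}\\
V&r&R&\rh&P(\rh)&\sqrt{E^2-m^2}\\
w&\chi&\Theta&1&-2iL&0\\
n^3&\chi&\Theta&0&0&0
\end{array}
\end{equation}
Here $k$ is a square root, of either sign, of the coefficient of $x^4$ in $f$.

Equation (\ref{first}) degenerates where $x-c$ is not invertible, that is, at the horizons, the axis and the equator. Differentiating it once, we get
\[
\frac{\ddot W}{W}=\frac{f'(x)}{4(x-c)}+\frac{\nu^2-\dot x^2}{4(x-c)^2},
\]
or
\begin{equation}
\label{second}
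\ddot W=\frac14\,\frac{\partial}{\partial x}\!\left[\frac{f(x)-f(c)}{x-c}\right]W .
\end{equation}
The coefficient in this linear equation is a polynomial in $x$ and $c$, so no singularity is left.

The remaining part of the motion is a translation in $t$ by
\begin{equation}
\label{Tdef}
T(z)=E\int_0^z\left(r^2+a^2\chi+2Mr+4M^2-Q^2\right)dz',
\end{equation}
as we show in the next section. The integral is evaluated in Sec.\ \ref{sec:time}.

\section{Solution of equations of motion}
\label{sec:solution}

\subsection{General geodesics}

For complex $\alpha,\beta,g_2$, let $\Phi(z;\alpha,\beta,g_2)$ be the solution of
\begin{equation}
\label{hirota}
\Phi\,\partial_z^4\Phi-4\,\partial_z\Phi\,\partial_z^3\Phi+3(\partial_z^2\Phi)^2=\tfrac12g_2\Phi^2
\end{equation}
whose Taylor series begins with the first three terms of
\begin{equation}
\label{series}
\Phi=1-\frac{\alpha}{2}z^2-\frac{\beta}{6}z^3+\frac{g_2-6\alpha^2}{48}z^4-\frac{\alpha\beta}{60}z^5+\dots
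\end{equation}
Equation (\ref{hirota}) determines the further coefficients recursively, as polynomials in $\alpha,\beta,g_2$. By Lemma \ref{lem:Phi}, $\Phi$ is entire in all four variables, so the series always converges. Put $g_3=4\alpha^3-g_2\alpha-\beta^2$. If $g_2^3\ne27g_3^2$, then
\begin{equation}
\label{Phisigma}
\Phi=\frac{\sigma(u+z)}{\sigma(u)}e^{-\zeta(u)z},\qquad \wp(u)=\alpha,\quad\wp'(u)=\beta .
\end{equation}
The point $u$ is never needed in order to evaluate $\Phi$.

Write $f(x)=k^2x^4+4a_1x^3+6a_2x^2+4a_3x+a_4$. The Weierstrass invariants of $f$ are
\begin{equation}
\label{inv}
\begin{aligned}
g_2&=k^2a_4-4a_1a_3+3a_2^2,\\
g_3&=k^2a_2a_4+2a_1a_2a_3-a_2^3-k^2a_3^2-a_1^2a_4 .
\end{aligned}
\end{equation}
For a pair $(x,y)$ with $y^2=f(x)$ we set
\begin{equation}
\label{alphabeta}
\alpha_k(x,y)=\frac{f''(x)}{24}+\frac{ky}{2},\qquad\beta_k(x,y)=\frac{f'''(x)\,y}{24}+\frac{kf'(x)}{4}.
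\end{equation}
With $\sigma=\sigma(z;g_2,g_3)$ and
\begin{align}
\Phi_{k}(z)&=\Phi\big(z;\alpha_k(x_0,\dot x_0),\beta_k(x_0,\dot x_0),g_2\big),\qquad D(z)=\Phi_k(z)\Phi_{-k}(z),\label{Phik}\\
G(z)&=e^{-k(x_0-c)z/2}\,\Phi\big(-z;\alpha_k(c,\nu),\beta_k(c,\nu),g_2\big),\label{G}
\end{align}
our formula is
\begin{equation}
\label{W}
\boxed{\;W(z)=\frac{\sigma G\,\dot W_0+(\dot\sigma G-\sigma\dot G)\,W_0}{\Phi_k(-z)\sqrt{D(z)}}\;}
\end{equation}
The function $D$ is positive on the relevant interval, and the positive root is meant. At a zero of $\Phi_k(-z)$ the quotient is understood as a limit (see Sec.\ \ref{sec:range}).

\begin{theorem}
\label{thm:main}
Let $M>0$ and $M^2\ge a^2+Q^2$. Take any point of $\cM$ and any covector $p$ at this point, and define the initial values by (\ref{lift})--(\ref{data2}). Let $U,V,w,n^3$ be given by (\ref{W}) with the substitutions (\ref{table}), and let $T$ be given by (\ref{Tdef}). Then the inextendible geodesic with these initial data is
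\begin{equation}
\label{geodesic}
\gamma(z)=\pi\left(e^{-T(z)/4M}U(z),\;e^{T(z)/4M}V(z),\;n(z)\right).
\end{equation}
Here $z$ runs over the largest interval $\mathcal I\ni0$ on which $r$ is finite and $\Sigma>0$, and the curve is lifted to $\cX$ continuously, starting from the chosen initial point.
\end{theorem}

\begin{proof}
We first define all functions by differential equations, and identify them with (\ref{W}) at the end. Let $r$ and $\chi$ solve the second order equations in (\ref{req}) and (\ref{chieq}), and let $\mathcal J\ni0$ be their common maximal interval of existence. Let $U,V,w,n^3$ solve (\ref{second}) on $\mathcal J$ with the given initial values. All these functions, and $T$, are analytic in $z$. Together with their derivatives they depend continuously on the initial data, uniformly on compact subintervals of $\mathcal J$.

Call the data generic if $\Delta(r_0)\ne0$, $0<\chi_0<1$ and, in the extremal case, $P(M)\ne0$. Generic data are dense.

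\emph{Step 1: generic data, small $z$.} By (\ref{liftexpl}), the initial values satisfy (\ref{first}). A solution of (\ref{first}) solves (\ref{second}), so by uniqueness our four functions satisfy (\ref{first}) near $z=0$. Therefore $UV/(r-\rh)$, $|w|^2/(1-\chi)$ and $(n^3)^2/\chi$ are constant, and
\begin{equation}
\label{constraints}
UV=r-\rh,\qquad|w|^2=1-\chi,\qquad(n^3)^2=\chi .
\end{equation}
Moreover, $\dot\eta=P(\rh)/(r-\rh)$ and $\dot{\tilde\varphi}=L/\sin^2\theta$. By (\ref{pi}), along the curve (\ref{geodesic}),
\[
\dot\varphi=\frac{L}{\sin^2\theta}+a\br{\frac{P(\rh)}{r-\rh}},\qquad
\dot t=\dot T+\br{\frac{(\rh^2+a^2)P(\rh)}{r-\rh}} .
\]
Polynomial division gives
\begin{equation}
\label{quotients}
\left[\frac P\Delta\right]=E,\qquad\left[\frac{(r^2+a^2)P}{\Delta}\right]=E(r^2+a^2+2Mr+4M^2-Q^2)-aL .
\end{equation}
In view of (\ref{division}) and (\ref{Tdef}), the equations for $\dot\varphi$ and $\dot t$ are exactly (\ref{phieq}) and (\ref{teq}). Thus (\ref{geodesic}) is the required geodesic near $z=0$.

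\emph{Step 2: all data, all $z$.} For generic data the identities (\ref{constraints}) extend to $\mathcal J$ by analyticity. By density and continuous dependence they hold on $\mathcal J$ for all data. In particular $0\le\chi\le1$, so $\chi$ and $\dot\chi$ stay bounded. The same argument applies on the maximal interval of $\chi$ alone, and shows that $\chi$ exists for all real $z$. Hence $\mathcal J$ is the maximal interval of $r$.

It follows that (\ref{geodesic}) is an analytic curve in $\cM$ for $z\in\mathcal I$. The geodesic equation in the Mino parametrization is $\nabla_{\dot\gamma}(\dot\gamma/\Sigma)=0$. For generic data it holds near $z=0$, and thus on $\mathcal I$ by analyticity. This equation and the initial condition $g(\dot\gamma/\Sigma,\cdot)=p$ are preserved under $C^2$ limits. They therefore hold for all data.

\emph{Step 3: inextendibility.} Suppose that $\gamma$ could be extended beyond an end of $\mathcal I$. It would then have a limit point in $\cM$ at a finite value of $s$. Near this point $r$ is bounded and $\Sigma$ is bounded away from zero. Hence $z=\int ds/\Sigma$ has a finite limit, at which $r$ and $\dot r$ are finite and $\Sigma>0$. This contradicts the maximality of $\mathcal I$.

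\emph{Step 4: the explicit formula.} Let the data be generic. Theorem \ref{thm:BW}(b) gives (\ref{W}) near $z=0$ for $w$ and $n^3$. If $r_+\neq r_-$, it also gives (\ref{W}) for each component of $U$ and $V$.

In the extremal case $R-P^2$ has a zero of order at least two at $M$, and $P(M)\neq0$. So there is an analytic branch $\nu(c)$ of $\sqrt{R(c)}$ near $M$ with $\nu(\rh)=P(\rh)$. Apply Theorem \ref{thm:BW}(b) to $(c,\pm\nu(c))$ with $W_0=1$, and take the value and the $c$-derivative of the resulting identity at $c=M$. This is the identity in $\bA$, which we may then multiply by $U_0$ or $V_0$.

By (\ref{logPhi}), $D$ is the exponential of a real function on $\mathcal J$, so $D>0$ there. Multiply (\ref{W}) by its denominator. Both sides are then analytic on $\mathcal J$ and continuous in the data and in $k$. The identity thus extends to all of $\mathcal J$, and then to all data, if along an approximating sequence we choose roots $k$ which converge. Since $\Phi_k(0)=1$, the zeros of the denominator are isolated, and (\ref{W}) follows.
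\end{proof}

The proof shows in particular that (\ref{W}) does not depend on the sign of $k$, and that $U$ and $V$ are real also when $k$ is imaginary.

\subsection{Schwarzschild geodesics}

For $a=Q=0$ only the component $\rh=2M$ is needed. The vector $n$ moves along a great circle, with the true anomaly $\psi=\sqrt K\,z$. The usual Kruskal coordinates, for which $\cU_{\rm K}\cV_{\rm K}=(1-r/2M)e^{r/2M}$, are
\begin{equation}
\label{kruskal}
\cU_{\rm K}=-\frac{e^{(r-T)/4M}}{\sqrt{2M}}\,U_+(z),\qquad\cV_{\rm K}=\frac{e^{(r+T)/4M}}{\sqrt{2M}}\,V_+(z).
\end{equation}
Here $U_+$ and $V_+$ are given by (\ref{W}) with $c=2M$ and $\nu=\mp4M^2E$, and $r=2M+U_+V_+$. For $K>0$ and $m^2\geq0$, the function $r(\psi)$ is the orbit found in \cite{CM}. Equation (\ref{kruskal}) supplies the full spacetime trajectory, in all four regions and also for $K=0$.

As an illustration, take $m=1$ and $E=K=0$, and start on the bifurcation sphere, where $U_+=V_+=0$. This geodesic is radial, its elliptic curve is degenerate, and its initial point lies in no Eddington--Finkelstein patch. We have $R=r^3(2M-r)$, $k=i$, $g_2=g_3=0$ and $T=0$. Then $\sigma=z$, $\Phi_k=(1-iMz)e^{iMz}$ and $G=\Phi_k(-z)$. Formula (\ref{W}) gives
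\[
W=\frac{z\,\dot W_0}{\sqrt{1+M^2z^2}},\qquad r=\frac{2M}{1+M^2z^2},
\]
where we used $\dot U_+\dot V_+=\ddot r/2=-2M^3$ at $z=0$. Equation (\ref{s}) below yields $s=2M\arctan(Mz)+2M^2z/(1+M^2z^2)$. The proper time between the two singularities is $2\pi M$, as it should be.

\subsection{Charged particles}
\label{sec:charged}

Consider a particle of charge $q$ in the potential $A=-(Qr/\Sigma)(dt-a\sin^2\theta\,d\varphi)$. The constants $E=-(p+qA)(\partial_t)$ and $L=(p+qA)(\partial_\varphi)$ are analytic functions of the data. Equations (\ref{carter}) remain valid with $P$ replaced by $P-qQr$ \cite{Carter}.

\begin{theorem}
\label{thm:charged}
Theorem \ref{thm:main} holds for the orbits of charged particles after the following changes: $P$ is replaced by $P-qQr$, the term $-qQ(r+2M)$ is added to $\dot T$, and $\pi^*p$ in (\ref{lift}) is replaced by $\pi^*p+q\mathcal A$, where
\begin{equation}
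\mathcal A=\frac Q\Sigma\left[\br{(r\rh-a^2\chi)(U\,dV-V\,dU)}+ar\,(n^1dn^2-n^2dn^1)\right].
\end{equation}
\end{theorem}

\begin{proof}
The form $\mathcal A$ is analytic on $\cX$. For $\Delta\neq0$ we have $U\,dV-V\,dU=(r-\rh)d\eta$, and (\ref{pi}) gives
\[
dt-a\sin^2\theta\,d\varphi=\br{(\rh^2+a^2\chi)d\eta}-a\sin^2\theta\,d\tilde\varphi .
\]
Since $\rh\Sigma-r(\rh^2+a^2\chi)=(r\rh-a^2\chi)(r-\rh)$, it follows that $\mathcal A=\pi^*A+Q\br{\rh\,d\eta}$. Hence (\ref{liftexpl}) holds with the new $P$.

The relation $R(\rh)=P(\rh)^2$, the leading coefficient of $R$ and the first quotient in (\ref{quotients}) are unchanged. The second quotient acquires the term $-qQ(r+2M)$. The Lorentz force is analytic on $\cM$, so the four steps of the previous proof apply with the Lorentz equation in place of the geodesic equation.
\end{proof}

\section{The range of $z$}
\label{sec:range}

In this section $\Phi_{\pm k}$ and $D$ refer to the radial motion. We claim that $\mathcal J$ is the connected component of $\{z:D(z)>0\}$ containing $0$.

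We already know that $D>0$ on $\mathcal J$. At a finite end of $\mathcal J$ the radius is unbounded. On the other hand, Theorem \ref{thm:BW}(a) gives
\begin{equation}
\label{radius}
r(z)=r_0-\frac1k\left(\frac{\dot\Phi_k}{\Phi_k}-\frac{\dot\Phi_{-k}}{\Phi_{-k}}\right).
\end{equation}
This expression, as well as its limit at $k=0$, is regular wherever $D\neq0$. So $D$ vanishes at a finite end of $\mathcal J$, which proves the claim. The geodesic is therefore defined up to the first zero of $D$ or of $\Sigma$ in each direction.

For comparison, the denominator of the Biermann--Weierstrass formula used in \cite{CM,CHM} is, by (\ref{product}),
\[
2\left[\wp(z)-\tfrac1{24}f''(x_0)\right]^2-\tfrac1{48}f(x_0)f^{(4)}(x_0)=\frac{2D(z)D(-z)}{\sigma(z)^4}.
\]
Only the factor $D(z)$ corresponds to asymptotes of the orbit.

The factor $\Phi_k(-z)$ in (\ref{W}) can vanish only if $-z\notin\mathcal J$. This never happens for $E^2<m^2$, since $r$ is then bounded and $\mathcal J=\mathbb R$. For the same reason the corresponding factor never vanishes in the formulas for $w$ and $n^3$. In the remaining cases its zeros are simple (Lemma \ref{lem:Phi}), and one application of l'H\^opital's rule gives the value of (\ref{W}).

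\section{Affine parameter (proper time)}
\label{sec:affine}

For either of the two motions define
\[
I_j(z)=\int_0^z(x-x_0)^j\,dz',\qquad A_1=\frac{f'''(x_0)}{24},\quad A_2=\frac{f''(x_0)}{12},\quad A_3=\frac{f'(x_0)}4 .
\]
Theorem \ref{thm:BW}(a), continued along $\mathcal J$, gives
\begin{equation}
\label{I12}
I_1=-\frac1k\ln\frac{\Phi_k}{\Phi_{-k}},\qquad I_2=-\frac1{k^2}\left(\frac{\dot D}{D}+2A_1I_1+A_2z\right).
\end{equation}
The singularities at $k=0$ are removable, as in the Stumpff functions. Explicitly,
\begin{equation}
\label{Phiklocal}
\Phi_k=\Phi\left(z;\tfrac12(A_2+k\dot x_0),\,A_1\dot x_0+kA_3,\,k^2\dot x_0^2-4A_1A_3+3A_2^2\right).
\end{equation}
Expand $\ln\Phi_k=\sum_j\lambda_j(z)k^j$ at fixed $A_1,A_2,A_3,\dot x_0$. The values of (\ref{I12}) at $k=0$ are then
\begin{equation}
\label{I12zero}
I_1=-2\lambda_1,\qquad I_2=4A_1\lambda_3-2\dot\lambda_2 .
\end{equation}

Integrating $\dot s=r^2+a^2\chi$, we obtain for every orbit
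\begin{equation}
\label{s}
s(z)=\Sigma_0z+2r_0I_1^R(z)+I_2^R(z)+a^2I_1^\Theta(z),
\end{equation}
where the superscript indicates the polynomial $f$. For a timelike orbit the proper time is $ms$. No turning point is involved, and none has to exist.

For real $k$ the functions $\Phi_{\pm k}$ are positive on $\mathcal J$, and the logarithm in (\ref{I12}) is the real one. For imaginary $k$ its continuous branch is given explicitly in Appendix \ref{app:log}.

\section{Coordinate time}
\label{sec:time}

Equations (\ref{Tdef}) and (\ref{s}) give
\begin{equation}
\label{T}
T(z)=E\left[s(z)-Q^2z\right]+(2ME-qQ)\left[(r_0+2M)z+I_1^R(z)\right],
\end{equation}
where $q=0$ for geodesics. This completes the explicit form of (\ref{geodesic}).

The usual coordinates are elementary functions of $U,V,w$ and $T$. The Boyer--Lindquist time and azimuth are
\begin{equation}
t=T+\br{(\rh^2+a^2)(\ln|V|-\ln|U|)},\qquad\varphi=\arg w+a\br{\ln|V|-\ln|U|}.
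\end{equation}
Define the ingoing and outgoing coordinates by adding to $(t,\varphi)$, or subtracting from them, the integrals of $(r^2+a^2)/\Delta$ and $a/\Delta$. By (\ref{division}), these integrals can be taken to be $r+\br{(\rh^2+a^2)\ln|r-\rh|}$ and $a\br{\ln|r-\rh|}$. Using (\ref{UV}), we find
\begin{subequations}
\label{inout}
\begin{align}
t_{\rm in}&=T+r+2\br{(\rh^2+a^2)\ln|V|},&\varphi_{\rm in}&=\arg w+2a\br{\ln|V|},\\
t_{\rm out}&=T-r-2\br{(\rh^2+a^2)\ln|U|},&\varphi_{\rm out}&=\arg w-2a\br{\ln|U|}.
\end{align}
\end{subequations}
Up to the shift of the time coordinate by $\pm r$, these are the solutions studied in \cite{Bakun,PM}. The ingoing coordinates break down exactly where $V$ ceases to be invertible, and the outgoing ones where $U$ does. The functions $U$ and $V$ themselves remain analytic at such points.

\section{Summary}

We have solved the initial value problem for all geodesics and charged orbits of the maximally extended Kerr--Newman black holes. The position is given by (\ref{W}) and (\ref{geodesic}), and the two quadratures by (\ref{s}) and (\ref{T}). Compared with \cite{CM,CHM,Bakun,PM}, there is no genericity assumption, no restriction on the causal character, no change of patch along the orbit, and no inversion of $\wp$.

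As in those works, the solution is parametrized by the Mino time, and we do not invert $s(z)$. The formula produces a curve in $\cH\times S^2$. Which of the infinitely many isometric copies of a block contains a given point of the orbit is determined by lifting this curve continuously. We have not studied the numerical conditioning of the formulas.

Theorem \ref{thm:BW} holds for an arbitrary quartic. It should therefore be useful for other separable metrics whose potentials have degree at most four, such as those considered in \cite{SY}.

\appendix

\section{An extension of the Biermann--Weierstrass theorem}
\label{app:BW}

We use standard properties of the Weierstrass functions \cite{WW,DLMF}. The function $\sigma(z;g_2,g_3)$ is entire in its three arguments, $\zeta=\sigma'/\sigma$, $\wp=-\zeta'$, and $\wp''=6\wp^2-g_2/2$. If $g_2^3\neq27g_3^2$, every solution of $\beta^2=4\alpha^3-g_2\alpha-g_3$ has the form $(\wp(u),\wp'(u))$, and
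\begin{align}
\sigma(u+z)\sigma(u-z)&=\sigma(u)^2\sigma(z)^2[\wp(z)-\wp(u)],\label{sigmaadd}\\
\zeta(u-v)-\zeta(u)+\zeta(v)&=\frac12\,\frac{\wp'(u)+\wp'(v)}{\wp(u)-\wp(v)}.\label{zetaadd}
\end{align}

\begin{lemma}
\label{lem:Phi}
The function $\Phi(z;\alpha,\beta,g_2)$ is entire on $\mathbb C^4$, and its zeros in $z$ are simple. It is given by (\ref{Phisigma}) when $g_2^3\ne27g_3^2$. For all values of the parameters,
\begin{align}
\Phi(z)\Phi(-z)&=\dot\sigma^2-\sigma\ddot\sigma-\alpha\sigma^2=\sigma^2(\wp-\alpha),\label{product}\\
\Phi(2z)&=\Phi^2(\dot\sigma^2-\sigma\ddot\sigma)-\sigma^2(\dot\Phi^2-\Phi\ddot\Phi),\label{duplication}
\end{align}
where the right-hand sides are evaluated at $z$.
\end{lemma}

\begin{proof}
Near $z=0$ put $y=-\partial_z^2\ln\Phi$. The initial value problem defining $\Phi$ is equivalent to
\begin{equation}
\label{weier}
\ddot y=6y^2-\tfrac12g_2,\qquad y(0)=\alpha,\qquad\dot y(0)=\beta,
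\end{equation}
together with $\Phi(0)=1$ and $\dot\Phi(0)=0$. If $g_2^3\ne27g_3^2$, then $y=\wp(z+u)$, and two integrations give (\ref{Phisigma}).

Equation (\ref{product}) is then (\ref{sigmaadd}). Replacing $u$ by $u+z$ in (\ref{sigmaadd}), we get $\Phi(2z)=\Phi^2\sigma^2(\wp-y)$, which is (\ref{duplication}). The condition $g_2^3\ne27g_3^2$ defines a dense set of $(\alpha,\beta,g_2)$, so both identities hold for all parameters and small $z$.

Let the parameters range over an open ball. By the existence theorem for ordinary differential equations, $\Phi$ is jointly holomorphic for $|z|<\rho$, with some $\rho>0$. The right-hand side of (\ref{duplication}) extends $\Phi$ holomorphically to $|z|<2\rho$, and the identities persist by analytic continuation. Iterating, we see that $\Phi$ is entire.

At a zero of order $j\geq2$, the left-hand side of (\ref{hirota}) has order exactly $2j-4$, because its leading coefficient is proportional to $6j(j-1)$. The right-hand side has order at least $2j$. Hence all zeros are simple.
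\end{proof}

\begin{lemma}
\label{lem:quartic}
Let $\alpha=\alpha_k(x,y)$ and $\beta=\beta_k(x,y)$, where $y^2=f(x)$.
\begin{enumerate}
\item[(i)] One has $\beta^2=4\alpha^3-g_2\alpha-g_3$, with the invariants (\ref{inv}).
\item[(ii)] If $\dot x=y$ and $\dot y=f'(x)/2$, then $\dot\alpha=\beta$ and $\dot\beta=6\alpha^2-g_2/2$.
\item[(iii)] If $\nu^2=f(c)$ and $x\neq c$, then
\begin{equation}
\label{chord}
\beta+\beta_k(c,\nu)=\left[\alpha-\alpha_k(c,\nu)\right]\left[\frac{y+\nu}{x-c}+k(x-c)\right].
\end{equation}
\end{enumerate}
\end{lemma}

\begin{proof}
The invariants do not change under translations of $x$. So in (\ref{inv}) we may replace $a_1,a_2,a_3,a_4$ by
\[
B_1=\tfrac1{24}f'''(x),\qquad B_2=\tfrac1{12}f''(x),\qquad B_3=\tfrac14f'(x),\qquad y^2 .
\]
We have $\alpha=(B_2+ky)/2$ and $\beta=B_1y+kB_3$. Expanding,
\[
4\alpha^3-g_2\alpha=2kyB_1B_3+k^2B_2y^2+2B_1B_2B_3-B_2^3=\beta^2+g_3,
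\]
which is (i).

Along the motion, $\dot B_1=k^2y$, $\dot B_2=2B_1y$, $\dot B_3=3B_2y$ and $\dot y=2B_3$. Hence $\dot\alpha=\beta$, and $\dot\beta=k^2y^2+2B_1B_3+3kB_2y=6\alpha^2-g_2/2$. This is (ii).

For (iii), translate $x$ so that $c=0$. Then
\begin{align*}
2[\alpha-\alpha_k(0,\nu)]&=k^2x^2+2a_1x+k(y-\nu),\\
(y^2-\nu^2)/x&=k^2x^3+4a_1x^2+6a_2x+4a_3 .
\end{align*}
With these relations, both sides of (\ref{chord}) reduce to
\[
(k^2x+a_1)y+a_1\nu+k(k^2x^3+3a_1x^2+3a_2x+2a_3).\qedhere
\]
\end{proof}

\begin{theorem}
\label{thm:BW}
Let $f$ be a complex polynomial of degree at most four, in which the coefficient of $x^4$ is $k^2$. Let $x(z)$ solve $\ddot x=f'(x)/2$ with $\dot x_0^2=f(x_0)$. The following statements hold near $z=0$, whatever the multiplicities of the zeros of $f$.
\begin{enumerate}
\item[(a)] The integrals $I_1$ and $I_2$ are given by (\ref{I12}) for $k\neq0$, and by (\ref{I12zero}) for $k=0$. In particular, $x=x_0+\dot I_1$.
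\item[(b)] If $c\ne x_0$ and $\nu^2=f(c)$, every solution of (\ref{first}) is given by (\ref{W}), with $\sqrt{D(0)}=1$.
\end{enumerate}
\end{theorem}

\begin{proof}
By Lemma \ref{lem:quartic}(ii), the functions $\alpha_{\pm k}(x,\dot x)$ solve the differential equation in (\ref{weier}). Therefore
\begin{equation}
\label{logPhi}
\ln\Phi_{\pm k}(z)=-\int_0^z(z-z')\,\alpha_{\pm k}\big(x(z'),\dot x(z')\big)\,dz' .
\end{equation}
The difference and the sum of these functions are
\[
\alpha_k-\alpha_{-k}=k\dot x,\qquad\alpha_k+\alpha_{-k}=k^2(x-x_0)^2+2A_1(x-x_0)+A_2 .
\]
Inserting them in (\ref{logPhi}), we get
\begin{equation}
\label{kI}
\ln(\Phi_k/\Phi_{-k})=-kI_1,\qquad \dot D/D=-k^2I_2-2A_1I_1-A_2z .
\end{equation}
This is (\ref{I12}). At fixed $A_1,A_2,A_3,\dot x_0$, the function $x-x_0$ is analytic in $k^2$. Comparing powers of $k$ in (\ref{kI}) gives (\ref{I12zero}).

In part (b), both sides depend continuously on $k,A_1,A_2,A_3,\dot x_0,c-x_0,\nu$. The discriminant $g_2^3-27g_3^2$ is a nonzero polynomial in the first five of these parameters. It thus suffices to treat the case in which it does not vanish.

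By Lemma \ref{lem:quartic}, there are points $u_0$ and $v$ such that
\[
(\alpha_k,\beta_k)(x,\dot x)=(\wp,\wp')(z+u_0),\qquad(\alpha_k,\beta_k)(c,\nu)=(\wp,\wp')(v).
\]
Consider Hermite's function
\[
\Lambda(u)=\frac{\sigma(v-u)}{\sigma(v)\sigma(u)}e^{\zeta(v)u}.
\]
Its logarithmic derivative is the left-hand side of (\ref{zetaadd}). By (\ref{chord}),
\begin{equation}
\label{Lambdalog}
\frac{\Lambda'(z+u_0)}{\Lambda(z+u_0)}=\frac{\dot x+\nu}{2(x-c)}+\frac k2(x-c).
\end{equation}
The right-hand side is finite at $z=0$, so $\Lambda(u_0)$ is finite and nonzero.

Put $\kappa=k(x_0-c)/2$, and define, using (\ref{kI}),
\begin{equation}
\label{Psi}
\Psi=W\exp\left[\frac k2\int_0^z(x-c)\,dz'\right]=We^{\kappa z}\frac{\sqrt D}{\Phi_k}.
\end{equation}
By (\ref{first}) and (\ref{Lambdalog}), $\Psi$ is a constant multiple of $\Lambda(z+u_0)$. Its initial values are $\Psi_0=W_0$ and $\dot\Psi_0=\dot W_0+\kappa W_0$.

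We now use the addition law \cite{Krichever}
\begin{equation}
\label{addition}
[\wp(z)-\wp(u)]\,\Lambda(z+u)=\Lambda(z)\Lambda'(u)-\Lambda'(z)\Lambda(u).
\end{equation}
To verify it, fix a generic $u$ and divide both sides by $\Lambda(z)\Lambda(u)$. They become elliptic functions of $z$, with at most simple poles, located at $z=0$ and $z=v$. Both have residue $1$ at $z=0$, so their difference is constant. Both vanish at $z=u$, so the constant is zero.

Taking $u=u_0$ in (\ref{addition}), we obtain
\[
[\wp(z)-\wp(u_0)]\,\Psi(z)=\Lambda(z)\dot\Psi_0-\Lambda'(z)\Psi_0 .
\]
By (\ref{Phisigma}) and (\ref{G}), $\Lambda(z)=e^{\kappa z}G/\sigma$. Multiply the last equation by $\sigma^2$ and use (\ref{product}). The terms proportional to $\kappa W_0$ cancel, leaving
\[
\Phi_k(z)\Phi_k(-z)\Psi(z)=e^{\kappa z}\left[\sigma G\dot W_0+(\dot\sigma G-\sigma\dot G)W_0\right].
\]
Together with (\ref{Psi}), this is (\ref{W}).
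\end{proof}

\section{The maximal analytic extension}
\label{app:ext}

We recall the construction of $\cM$ \cite{BL,Carter,ONeill} and prove Proposition \ref{prop:pi}. The set $\Sigma=0$ is kept during the construction. At the end it is removed, and a connected component containing an exterior region is selected.

\subsection{Non-extremal black holes}

Put $b_\pm=r_\pm^2+a^2$, and suppose first that $b_->0$. The manifold $\cM$ is an infinite chain of Kruskal domains, alternately outer ($r>r_-$) and inner ($r<r_+$). Each domain contains two blocks $r_-<r<r_+$, and it shares one of them with each of its two neighbours. Up to isometries of the individual domains, the identification is the identity in Boyer--Lindquist coordinates.

An outer domain is the product of the set $\{\cU\cV>r_--r_+\}\subset\mathbb R^2$ and a sphere with angles $(\theta,\varphi_+)$, where
\begin{equation}
\label{outer}
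\cU\cV=r-r_+,\qquad\ln\left|\frac\cV\cU\right|=\frac{r_+-r_-}{b_+}\,t,\qquad\varphi_+=\varphi-\frac{a\,t}{b_+}.
\end{equation}
Up to a sign, $\cU$ and $\cV$ differ from the customary Kruskal coordinates by a common positive analytic function of $r$. An inner domain is obtained by exchanging the labels $+$ and $-$, with the range $\cU\cV<r_+-r_-$.

On $\cH$ we have $U_\pm V_\pm=r-r_\pm$. The set $\{r>r_-\}$ has two components, distinguished by the sign of $U_-$. On each of them $\eta_-=\ln|V_-/U_-|$ is analytic, and we define
\begin{equation}
\label{outerchart}
\cU=U_+e^{b_-\eta_-/2b_+},\qquad\cV=V_+e^{-b_-\eta_-/2b_+},\qquad\varphi_+=\tilde\varphi-\frac{2Ma}{b_+}\eta_- .
\end{equation}
The last formula is a rotation of $n$, so it is regular on the axis. The functions $(\cU,\cV,\eta_-)$ map the component diffeomorphically onto $\{\cU\cV>r_--r_+\}\times\mathbb R$. Hence (\ref{outerchart}) defines a surjective analytic submersion onto an outer domain.

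In components, (\ref{pi}) reads
\[
t=\frac{b_+\eta_+-b_-\eta_-}{r_+-r_-},\qquad\varphi=\tilde\varphi+a\,\frac{\eta_+-\eta_-}{r_+-r_-}.
\]
Since $b_+-b_-=2M(r_+-r_-)$, these expressions and (\ref{outerchart}) satisfy (\ref{outer}). So the submersion agrees with (\ref{pi}) for $\Delta\ne0$. Exchanging the labels, we map in the same way each of the two components of $\{r<r_+\}$, distinguished by the sign of $V_+$, onto an inner domain.

These four open sets are simply connected and cover $\cH$. The set $\{r_-<r<r_+\}$ has four components, labelled by the signs of $U_-$ and $V_+$. Each of them is the intersection of one outer and one inner set, and it is the preimage of one block in each of the two domains. The four sets therefore form a cycle, and $\tilde\cH$ is the corresponding infinite chain. On the overlaps both maps are given by (\ref{pi}), so they combine into a map $\pi$ onto the chain $\cM$.

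The case $b_-=0$ is the Schwarzschild spacetime. Then $\cX$ is the product of $S^2$ and a single component of $\{r>0\}$, and $\cM$ is a single outer domain. Only (\ref{outerchart}) is needed, with $\cU=U_+$ and $\cV=V_+$.

\subsection{Extremal black holes}

Now $\cM$ is an infinite chain of alternately ingoing and outgoing patches. Consecutive patches are identified in Boyer--Lindquist coordinates, alternately along the blocks $r>M$ and $r<M$.

The equation of $\cH$ is $U_*\br V+V_*\br U=-1$, and $r-M=U_*V_*$. Hence $\cH$ is covered by the four sets $\pm V_*>0$ and $\pm U_*>0$.

On each of the sets $\pm V_*>0$ we have $U=(r-\rh)/V$, so $r\in\mathbb R$ and $\ln|V|\in\bA$ are global coordinates. The linear map $b\mapsto(\br{(\rh^2+a^2)b},\br b)$ from $\bA$ to $\mathbb R^2$ is invertible, because $M\ne0$. Therefore the first line of (\ref{inout}), with $T=0$, defines a surjective analytic submersion onto an ingoing patch. Likewise, the second line maps each of the sets $\pm U_*>0$ onto an outgoing patch.

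These maps agree with (\ref{pi}) for $r\ne M$. The four overlaps are labelled by the signs of $U_*$ and $V_*$. They lie over $r>M$ for equal signs and over $r<M$ for opposite signs. The four sets again form a cycle, and the argument ends as before. \qed

\section{The branch of the logarithm}
\label{app:log}

Let $k=i|k|\neq0$ in the radial motion. Then $r$ is bounded, $\mathcal J=\mathbb R$, and $\Phi_{-k}=\overline{\Phi_k}$ on the real axis. Equation (\ref{I12}) becomes
\[
I_1=-\frac2{|k|}\operatorname{Im}\ln\Phi_k,
\]
where $\ln\Phi_k$ is the continuous branch (\ref{logPhi}). The radius stays between the extreme real zeros of $R$, so Cauchy's bound on the zeros of a polynomial gives
\[
|r-r_0|\le C=1+|k|^{-2}\max\left(4|A_1|,\,6|A_2|,\,4|A_3|,\,\dot r_0^2\right).
\]

\begin{proposition}
Let $z$ be real, and let $N\geq0$ be an integer with $2^{N+1}\pi>|kz|C$. Then
\begin{equation}
\label{dyadic}
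\ln\Phi_k(z)=2^N\Log\Phi_k(2^{-N}z)+\sum_{j=1}^N2^{j-1}\Log\frac{\Phi_k(2^{1-j}z)}{\Phi_k(2^{-j}z)^2},
\end{equation}
where $\Log$ is the principal branch.
\end{proposition}

\begin{proof}
Put $\rho(z)=\Phi_k(2z)/\Phi_k(z)^2$. This function does not vanish on the real axis. We show that it is never negative there. By (\ref{duplication}) and (\ref{logPhi}),
\[
\rho=\dot\sigma^2-\sigma\ddot\sigma-\sigma^2\alpha_k(r,\dot r),\qquad\operatorname{Im}\rho=-\tfrac12|k|\sigma^2\dot r .
\]
So $\rho(z)$ is real only if $\sigma(z)=0$ or $\dot r(z)=0$. In the first case $\rho=\dot\sigma^2$, which is not negative.

In the second case $r(z+z')$ is even in $z'$, so $\dot r(z+z')$ is odd. By (\ref{logPhi}),
\[
\operatorname{Im}\left[\ln\Phi_k(2z)-2\ln\Phi_k(z)\right]=-\frac{|k|}2\int_{-|z|}^{|z|}(|z|-|z'|)\,\dot r(z+z')\,dz'=0,
\]
and thus $\rho>0$.

Since $\rho$ avoids $(-\infty,0]$ and $\rho(0)=1$, we have $\ln\Phi_k(2z)=2\ln\Phi_k(z)+\Log\rho(z)$ for all real $z$. Apply this relation $N$ times. Finally,
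\[
\left|\operatorname{Im}\ln\Phi_k(2^{-N}z)\right|=\tfrac12|k|\,|I_1(2^{-N}z)|\le2^{-N-1}|kz|C<\pi,
\]
so the remaining logarithm is also a principal one.
\end{proof}

\end{document}
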